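\documentclass[journal, 12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{cite}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Csd}{C^{\mathrm{sd}}}
\newcommand{\Cz}[1]{C_{0}^{(#1)}}
\newcommand{\Cgmi}[1]{C_{\mathrm{GMI}}^{(#1)}}
\newcommand{\Clm}[1]{C_{\mathrm{LM}}^{(#1)}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
\allowdisplaybreaks

\title{A Fano-Type Proof of the Mismatch Capacity Formula under Stochastic Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molina and Guill\'en i F\`abregas showed that the capacity of a discrete memoryless channel under mismatched stochastic decoding is the limit of the multi-letter generalized mutual information and of the multi-letter LM rate. This article gives a short, self-contained proof of their theorem under the same hypothesis. The converse is a Fano-type inequality, obtained by applying $\log t\le t-1$ to the probability that the decoder assigns to the transmitted message. It replaces the information-spectrum, uniform integrability and superadditivity arguments of the original proof. The direct part is a single random-coding bound that covers both i.i.d.\ and constant-composition codes. The same two bounds also give the general capacity formula for arbitrary channels and metrics.
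\end{abstract}

\section{Introduction}

In mismatched decoding, the receiver scores codewords with a prescribed metric that need not be the channel likelihood \cite{Foundations}. When the receiver selects the codeword with the highest score, the classical achievable rates are the generalized mutual information (GMI) \cite{Kaplan} and the LM rate \cite{Hui,CK}. Both can be increased by coding over blocks of $k$ letters, and Csisz\'ar and Narayan conjectured that the $k$-letter LM rate tends to the mismatch capacity \cite{CN}. A recent account of this conjecture, which reports it as open, is given in \cite{Scarlett26}.

A stochastic decoder instead draws a message with probability proportional to its score. Yassaee \emph{et al.} used such decoders to prove one-shot coding theorems \cite{YAG}. Scarlett \emph{et al.} studied them under mismatch and showed that the GMI and LM rates remain achievable when their parameter $s$ is confined to $(0,1]$ \cite{SMG}. Molina and Guill\'en i F\`abregas then proved the analog of the Csisz\'ar-Narayan conjecture for this decoder \cite[Th.~4]{MG}. Their converse has four stages. A Verd\'u-Han-type bound yields an information-spectrum formula for the capacity. A second-moment estimate shows that the normalized information densities are uniformly integrable. Uniform integrability turns the limit inferior in probability into a limit inferior of expectations. Finally, superadditivity provides the limit. Their direct part relies on the random-coding results of \cite{SMG}.

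This work replaces the four stages by one scalar inequality. Consider a code with $M$ messages, and let $U$ be the probability that the decoder assigns to the transmitted one. The error probability is $\EX[1-U]$, and the multi-letter expression evaluated at the code is $\log M-\EX[\log(1/U)]$. Since $U$ is at worst exponentially small in the block length $n$, we have $\log(1/U)\le (1-U)\cdot O(n)$. For reliable codes, the multi-letter expression is therefore $\log M-o(n)$, which is the converse.

The closest earlier argument is Somekh-Baruch's converse for decoding with a constant margin \cite[Lemma~1, Th.~1]{SB}. We take from it the plan of evaluating the $n$-letter expression at the uniform distribution on a good code, the use of the range of the metric to control unfavorable outputs, and the closing sandwich of inequalities. Her proof conditions on the error event, estimates the competing metrics through the margin, and tunes $s$; none of these steps is needed here. The identity relating $U$ to the information density is used in the proof of \cite[Th.~2]{MG}. Our direct part is a threshold argument in the manner of Shannon \cite{Shannon}, and the rates it achieves are those of \cite{SMG}. It uses the familiar fact that a cost function cancels when all codewords have the same cost \cite{GLT,Foundations}. The capacity formulas are due to \cite{MG}; our contribution is the shorter proof.

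\paragraph*{Notation} Logarithms are natural, with $\log 0=-\infty$ and $0/0=1$. We write $t^+=\max\{t,0\}$, and $P^{\otimes N}$ for the $N$-fold product of a distribution $P$. For a set $T$ with $P(T)>0$, $P(\cdot|T)$ is $P$ conditioned on $T$.

\paragraph*{Paper organization} Section~\ref{sec:prelim} fixes the model and summarizes the results. Section~\ref{sec:bounds} proves the two bounds on the error probability and deduces the general formula. Section~\ref{sec:dmc} proves the main theorem.

\section{Preliminaries and Contributions}\label{sec:prelim}

Let $\Xc$ and $\Yc$ be discrete alphabets. For each $n$, we are given a channel law $W^n(y^n|x^n)$ and a bounded metric $q^n(x^n,y^n)\ge0$. No product structure is assumed until Section~\ref{sec:dmc}.

\begin{definition}
A code of length $n$ is a list $x^n(1),\dots,x^n(M)$ of words in $\Xc^n$. On receiving $y^n$, the stochastic decoder returns $m$ with probability
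\begin{equation}
u(m|y^n)\triangleq\frac{q^n(x^n(m),y^n)}{\sum_{j=1}^M q^n(x^n(j),y^n)},
\end{equation}
except that $u(m|y^n)\triangleq 1/M$ if the sum is zero. For a uniformly distributed message $J$, with codeword $X^n=x^n(J)$ and channel output $Y^n$, let $U\triangleq u(J|Y^n)$. The error probability of the code is
\begin{equation}
\Pe=\EX[1-U].
\end{equation}
\end{definition}

\begin{definition}
A rate $R$ is achievable if some sequence of codes, of lengths $n$ and sizes $M_n$, has $\liminf_{n}\frac1n\log M_n\ge R$ and $\Pe\to0$. The capacity $\Csd$ is the supremum of the achievable rates.
\end{definition}

Codes with one message show that $\Csd\ge0$. We allow repeated codewords, whereas \cite{MG} does not, but the capacity is the same. Indeed, given a code with $\Pe<\frac12$, delete every message whose codeword is repeated. These messages have $U\le\frac12$, so they form a fraction at most $2\Pe$ of the code. The deletion cannot decrease $U$ for the other messages, so the new error probability is at most $\Pe/(1-2\Pe)$. In particular, $\Csd\le\log|\Xc|$.

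For a distribution $P$ on $\Xc^n$, a number $s\in(0,1]$ and a bounded function $a\colon\Xc^n\to\mathbb{R}$, define the mismatched information densities
\begin{equation}\label{eq:density}
\imath^P_{s,a}(x^n,y^n)\triangleq\log\frac{q^n(x^n,y^n)^s\,e^{a(x^n)}}{\sum_{\bar x^n}P(\bar x^n)\,q^n(\bar x^n,y^n)^s\,e^{a(\bar x^n)}},
\qquad \imath^P\triangleq\imath^P_{1,0}.
\end{equation}
When the arguments are omitted, these denote the random variables obtained from $(X^n,Y^n)\sim P\times W^n$.

\subsection{Technical Contributions}
\begin{enumerate}
\item \textit{Probability of error}. Theorem~\ref{th:rc} treats i.i.d.\ and constant-composition codes at once. Drawing the composition at random removes the need to approximate distributions by types or to estimate the probability of a type class. Theorem~\ref{th:fano} is the Fano-type inequality.
\item \textit{General formula}. Theorem~\ref{th:general} recovers \cite[Th.~3]{MG} in a few lines. It is not used afterwards.
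\item \textit{Discrete-memoryless channels with product metrics}. Theorem~\ref{th:main} is \cite[Th.~4]{MG}, including the assertions on the two ensembles and on information stability. Its proof uses only Theorems~\ref{th:rc} and~\ref{th:fano} and the law of large numbers.
\end{enumerate}

\section{Probability of Error and Capacity}\label{sec:bounds}

We begin with the random-coding bound.

\begin{theorem}\label{th:rc}
Fix $P$, $s$ and $a$ as in \eqref{eq:density}, and partition $\Xc^n$ into at most $K$ cells so that $a$ is constant on each cell. Choose a cell $T$ with probability $P(T)$, and then draw $M$ codewords independently from $P(\cdot|T)$. For every $\theta\ge0$, the average error probability satisfies
\begin{equation}\label{eq:rc}
\EX[\Pe]\le\PP\bigl[\imath^P_{s,a}\le\theta\bigr]+K(M-1)e^{-\theta}.
\end{equation}
Hence the same bound holds for some fixed cell, and for some code in that cell.
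\end{theorem}

\begin{proof}
By symmetry, assume that message $1$ is sent. Its codeword $X^n$ and the output $Y^n$ have law $P\times W^n$. Write $Q_m$ for the metric of the $m$-th codeword with $Y^n$. On the event $\{\imath^P_{s,a}\le\theta\}$ we use $1-U\le1$. Outside this event $Q_1>0$, because $\theta\ge0$, and
\begin{equation}
1-U=\sum_{m=2}^M\frac{Q_m}{Q_1+\dots+Q_M}
\le\sum_{m=2}^M\min\Bigl\{1,\frac{Q_m}{Q_1}\Bigr\}
\le\sum_{m=2}^M\Bigl(\frac{Q_m}{Q_1}\Bigr)^{s}.
\end{equation}
Given $(T,X^n,Y^n)$, each competing codeword has law $P(\cdot|T)$. Since $a$ is constant on $T$, each term of the last sum has conditional mean
\begin{equation}
\sum_{\bar x^n\in T}\frac{P(\bar x^n)}{P(T)}\,
\frac{q^n(\bar x^n,Y^n)^s\,e^{a(\bar x^n)}}{q^n(X^n,Y^n)^s\,e^{a(X^n)}}
\le\frac{e^{-\imath^P_{s,a}}}{P(T)}\le\frac{e^{-\theta}}{P(T)}.
\end{equation}
Finally, $\EX[1/P(T)]$ is the number of cells of positive probability, which is at most $K$.
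\end{proof}

The next result applies to every code and contains the whole converse.

\begin{theorem}\label{th:fano}
Consider a code with $M$ messages, and let $P$ be the law of the transmitted codeword. Then
\begin{equation}\label{eq:identity}
\imath^P=\log M+\log U.
\end{equation}
If, for some $\Lambda\ge0$, almost surely $q^n(\bar x^n,Y^n)\le e^{\Lambda}q^n(X^n,Y^n)$ for all $\bar x^n\in\Xc^n$, then
\begin{equation}\label{eq:fano}
\EX[\imath^P]\ge(1-\Pe)\log M-\Pe\,(1+\Lambda).
\end{equation}
\end{theorem}

\begin{proof}
The denominator of $\imath^P$ in \eqref{eq:density} is $\frac1M\sum_j q^n(x^n(j),Y^n)$, which gives \eqref{eq:identity}; if this sum vanishes, both sides are zero. The additional hypothesis gives $1/U\le Me^{\Lambda}$, and $\log t\le t-1$ gives $U\log(1/U)\le1-U$. Therefore
\begin{equation}
\log\frac1U=U\log\frac1U+(1-U)\log\frac1U\le(1-U)(1+\log M+\Lambda).
\end{equation}
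Taking expectations and using \eqref{eq:identity} proves \eqref{eq:fano}.
\end{proof}

\subsection{Information-Spectrum Formula}

For a sequence $\boldsymbol P=\{P_n\}_{n\ge1}$ of distributions on $\Xc^n$, let
\begin{equation}
\underline I(\boldsymbol P)\triangleq\sup\Bigl\{\alpha\in\mathbb{R}\colon\ \lim_{n\to\infty}\PP\bigl[\imath^{P_n}\le n\alpha\bigr]=0\Bigr\}
\end{equation}
be the limit inferior in probability of $\frac1n\imath^{P_n}$. The following is the mismatched version of the Verd\'u-Han formula \cite{VH}.

\begin{theorem}[{\cite[Th.~3]{MG}}]\label{th:general}
For every sequence of channels and metrics, $\Csd=\sup_{\boldsymbol P}\underline I(\boldsymbol P)$.
\end{theorem}

\begin{proof}
\emph{(Achievability)} Let $0<R<R'<\underline I(\boldsymbol P)$. Theorem~\ref{th:rc} with $K=s=1$, $a=0$, $M=\lceil e^{nR}\rceil$ and $\theta=nR'$ gives codes with $\Pe\le\PP[\imath^{P_n}\le nR']+e^{-n(R'-R)}\to0$.

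\emph{(Converse)} Take codes that achieve $R$, and let $P_n$ be the law of the transmitted codeword. By \eqref{eq:identity} and Markov's inequality,
\begin{equation}
\PP\bigl[\imath^{P_n}\le\log M_n-\log2\bigr]=\PP\bigl[1-U\ge\tfrac12\bigr]\le2\Pe\to0.
\end{equation}
Hence $\underline I(\boldsymbol P)\ge R$.
\end{proof}

\section{Discrete-Memoryless Channels and Product Metrics}\label{sec:dmc}

From now on the alphabets are finite, $W^n(y^n|x^n)=\prod_iW(y_i|x_i)$ and $q^n(x^n,y^n)=\prod_iq(x_i,y_i)$. As in \cite{MG}, we assume only that
\begin{equation}\label{eq:cond}
q_\star\triangleq\min_{(x,y)\colon W(y|x)>0}q(x,y)>0,
\end{equation}
so the metric may vanish wherever the channel does. Under \eqref{eq:cond}, each random variable $\imath^P_{s,a}$ is almost surely finite. It is then bounded, since the alphabets are finite. The $k$-letter rates, normalized per channel use, are
\begin{align}
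\Cz{k}&\triangleq\frac1k\sup_{P}\EX[\imath^P]
=\frac1k\sup_P\EX\biggl[\log\frac{q^k(X^k,Y^k)}{\sum_{\bar x^k}P(\bar x^k)q^k(\bar x^k,Y^k)}\biggr],\\
\Cgmi{k}&\triangleq\frac1k\sup_{P,\,s}\EX[\imath^P_{s,0}],\\
\Clm{k}&\triangleq\frac1k\sup_{P,\,s,\,a}\EX[\imath^P_{s,a}],
\end{align}
where $P$ is a distribution on $\Xc^k$, $s\in(0,1]$ and $a\colon\Xc^k\to\mathbb{R}$.

The pair $(W,q)$ is information stable \cite[Def.~7]{MG} if there are input distributions $P_n$ for which $\frac1n\EX[\imath^{P_n}]\to\Csd$ and $\frac1n\imath^{P_n}\to\Csd$ in probability.

\begin{theorem}[{\cite[Th.~4]{MG}}]\label{th:main}
If \eqref{eq:cond} holds, then
\begin{equation}\label{eq:main}
\Csd=\lim_{k\to\infty}\Cgmi{k}=\lim_{k\to\infty}\Clm{k}=\lim_{k\to\infty}\Cz{k}.
\end{equation}
Every rate below $\Csd$ is achieved, for a suitable $k$, both by i.i.d.\ and by constant-composition random coding over $\Xc^k$. Moreover, $(W,q)$ is information stable, with input distributions of either kind.
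\end{theorem}

\begin{proof}
We show that, for every $k$,
\begin{equation}\label{eq:chain}
\Cz{k}\le\Cgmi{k}\le\Clm{k}\le\Csd\le\liminf_{n\to\infty}\Cz{n}.
\end{equation}
Letting $k\to\infty$ then shows that the three limits in \eqref{eq:main} exist and equal $\Csd$. The first two inequalities hold by definition, the third is the direct part, and the fourth is the converse.

\smallskip
\noindent\emph{(Achievability)} Fix $k$, $P$, $s$ and $a$, and let $0<kR<I<\EX[\imath^P_{s,a}]$. For $n=Nk$, view a word as $N$ blocks $b_1,\dots,b_N\in\Xc^k$. We apply Theorem~\ref{th:rc} with the distribution $P^{\otimes N}$ and the function $\sum_ja(b_j)$. The information density is then a sum of $N$ independent copies $Z_1,\dots,Z_N$ of $\imath^P_{s,a}$.

As cells we take the type classes, that is, the sets of words that differ only in the order of their blocks. There are at most $(N+1)^{|\Xc|^k}$ of them, and both $\sum_ja(b_j)$ and $P^{\otimes N}$ are constant on each. Drawing codewords from a fixed cell is thus constant-composition random coding. When $a=0$ we may instead take a single cell, which is i.i.d.\ random coding. In both cases, $M=\lceil e^{nR}\rceil$ and $\theta=NI$ give
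\begin{equation}
\EX[\Pe]\le\PP\Biggl[\frac1N\sum_{j=1}^NZ_j\le I\Biggr]+(N+1)^{|\Xc|^k}e^{-N(I-kR)},
\end{equation}
which tends to zero by the law of large numbers. For lengths not divisible by $k$, append fewer than $k$ copies of a fixed letter to every word. By \eqref{eq:cond}, this multiplies all metrics by a common positive factor, so it changes neither $U$ nor the information density.

Hence constant-composition codes achieve every rate below $\Clm{k}$, and i.i.d.\ codes achieve every rate below $\Cgmi{k}$. Once \eqref{eq:main} is established, this also proves the assertion on the two ensembles.

\smallskip
\noindent\emph{(Converse)} Let $c\triangleq\log(\max_{x,y}q(x,y)/q_\star)$. Almost surely $q^n(X^n,Y^n)\ge q_\star^n$, so Theorem~\ref{th:fano} applies with $\Lambda=nc$. Every code of length $n$ therefore satisfies
\begin{equation}\label{eq:finite}
\Cz{n}\ge(1-\Pe)\,\frac{\log M}{n}-\Pe\Bigl(\frac1n+c\Bigr).
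\end{equation}
Along codes that achieve $R$, this gives $\liminf_n\Cz{n}\ge R$. The proof of \eqref{eq:chain}, and so of \eqref{eq:main}, is complete.

\smallskip
\noindent\emph{(Information stability)} Write $C=\Csd$. It suffices to find $P_n$ with $\EX\bigl|\frac1n\imath^{P_n}-C\bigr|\to0$. Given $\epsilon>0$, use \eqref{eq:chain} to choose $k$ and $P$ with $k(C-\epsilon)\le\EX[\imath^P]\le kC$. For $n=Nk$ and $X^n\sim P^{\otimes N}$, the density $S\triangleq\imath^{P^{\otimes N}}$ is a sum of $N$ bounded i.i.d.\ terms, so
\begin{equation}
\EX|S-nC|\le n\epsilon+O(\sqrt n).
\end{equation}
This handles block-i.i.d.\ inputs. For constant-composition inputs, let $T$ be the type class of $X^n$, and let $S'$ be the density with respect to $P^{\otimes N}(\cdot|T)$, evaluated at the same pair $(X^n,Y^n)$. Then $S'\ge S+\log P^{\otimes N}(T)$ by \eqref{eq:density}, and $\EX[S']\le n\Cz{n}\le nC$ by \eqref{eq:chain}. Since the entropy of $T$ is $H(T)=O(\log n)$, we obtain
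\begin{equation}
\EX|S'-nC|\le2\,\EX[(nC-S')^+]\le2\,\EX|S-nC|+2H(T)\le2n\epsilon+O(\sqrt n).
\end{equation}
The last bound also holds conditionally on some value of $T$, that is, for the uniform distribution on one type class. After padding as above, we have inputs of either kind with $\EX\bigl|\frac1n\imath^{P_n}-C\bigr|\le3\epsilon$ for all $n\ge n(\epsilon)$. To conclude, let $\epsilon=\epsilon_n$ tend to zero slowly enough that $n\ge n(\epsilon_n)$ for all large $n$.
\end{proof}

We close with three comments on the proof.
\begin{enumerate}
\item \textit{A finite-length converse}. By \eqref{eq:chain} and \eqref{eq:finite}, every code with $\Pe<1$ satisfies
\begin{equation}
\frac1n\log M\le\frac{\Csd+\Pe\,(c+1/n)}{1-\Pe}.
\end{equation}

\item \textit{No moment estimate is needed}. The second-moment bound in \cite[App.~B]{MG} uses the inequality $\sum_{x^n}P(x^n)q^n(x^n,Y^n)\ge(q_\star/|\Xc|)^n$. This holds when $P$ is uniform on a code with distinct codewords, which is the case that matters for the converse. It can fail for other $P$: take $n=1$, $q=W$ the noiseless binary channel, and $P(1)=0.1$. The proof above makes no use of it.

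\item \textit{Maximum metric decoding}. The converse depends on the stochastic decoder through the identity $\Pe=\EX[1-U]$. A maximum metric decoder can be correct while $U$ is small, so the argument does not settle the original Csisz\'ar-Narayan conjecture.
\end{enumerate}

\end{document}
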